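\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\eproof}{\mbox{\ }\hfill $\Box$ \par \vskip 10pt}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\Op}{{\rm Op}_h}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}

\begin{document}

\title{Transmission eigenvalue-free regions with sharp constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.} For an arbitrary smooth domain we find an explicit constant $Y$ such that the region
$\{|\im\lambda|\ge 2(Y+\varepsilon)|\re\lambda|^{1/2}+C_\varepsilon\}$ contains no interior transmission eigenvalues. Radial media show that both the constant and our condition on the coefficients are optimal. For constant coefficients, the eigenvalues of a convex domain lie asymptotically no farther from the real axis than those of its inscribed ball.

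\section{Introduction and statement of results}

Throughout, $\Omega$ is a bounded connected open subset of ${\bf R}^d$, $d\ge2$, with smooth boundary $\Gamma$ and exterior unit normal $\nu$. The functions $c_j,n_j\in C^\infty(\overline\Omega)$, $j=1,2$, are positive. The transmission eigenvalues are the numbers $\lambda\ne0$ for which
$$\left\{\begin{array}{ll}
(\nabla c_j\nabla+\lambda n_j)u_j=0&\mbox{in }\Omega,\quad j=1,2,\\
u_1=u_2,\quad c_1\partial_\nu u_1=c_2\partial_\nu u_2&\mbox{on }\Gamma
\end{array}\right.\eqno{(1.1)}$$
has a non-zero solution in $H^1(\Omega)\times H^1(\Omega)$. We put $m_j=n_j/c_j$ and work under the condition
$$(c_1n_1-c_2n_2)(m_1-m_2)>0\quad\mbox{on }\Gamma.\eqno{(1.2)}$$

For $q=(x,\xi')\in T^*\Gamma$ set $r=|\xi'|^2$. The hyperbolic, glancing and elliptic zones are ${\cal H}_j=\{r<m_j\}$, ${\cal G}_j=\{r=m_j\}$ and ${\cal E}_j=\{r>m_j\}$. For $r\le m_j$ set
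$$\rho_j=\sqrt{m_j-r},\qquad Z_j=c_j\rho_j,\qquad q_j^\pm=(x,\xi'\mp\rho_j\nu).$$
For $q\in{\cal H}_j$, follow the geodesic of the metric $m_j|dx|^2$ forward from $q_j^+$, or backward from $q_j^-$, until it first meets $\Gamma$ again. Denote its length by $\ell_j^\pm(q)\in(0,\infty]$. On ${\cal G}_j$ set
$$\kappa_j=\frac{{\rm II}(\xi',\xi')}{r}+\frac{\partial_\nu m_j}{2m_j},$$
where ${\rm II}$ is the second fundamental form of $\Gamma$, positive for a ball. Strict concavity in the sense of \cite{V2} means $\kappa_j>0$; we do not assume it.

Write $T_j^\pm=\tanh(y\ell_j^\pm/2)$, and let $Y$ be the infimum of all $y>0$ such that
$$(Z_1-Z_2)^2\,\frac{T_1^++T_1^-}{Z_1}\,\frac{T_2^++T_2^-}{Z_2}>4(1-T_1^+T_2^+)(1-T_1^-T_2^-)\quad\mbox{on }{\cal H}_1\cap{\cal H}_2,\eqno{(1.3)}$$
$$yZ_j(T_j^++T_j^-)>2c_k\kappa_k\quad\mbox{on }{\cal H}_j\cap{\cal G}_k,\quad j\ne k.\eqno{(1.4)}$$
Both inequalities persist when $y$ increases.

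\begin{Theorem} Assume (1.2). Then $Y<\infty$, and for each $\varepsilon>0$ one can find $C_\varepsilon>0$ such that no transmission eigenvalue lies in
$$\left\{\lambda\in{\bf C}:\ |\im\lambda|\ge2(Y+\varepsilon)|\re\lambda|^{1/2}+C_\varepsilon\right\}.$$
\end{Theorem}

\noindent
{\bf Remark 1.} Vodev \cite{V1}, \cite{V2} considered the conditions
$$c_1=c_2,\quad\partial_\nu c_1=\partial_\nu c_2,\quad n_1\ne n_2\quad\mbox{on }\Gamma,\eqno{(1.5)}$$
$$(c_1-c_2)(c_1n_1-c_2n_2)<0\quad\mbox{on }\Gamma,\eqno{(1.6)}$$
each of which implies (1.2). In $\re\lambda\ge0$ he excluded eigenvalues with $|\im\lambda|\ge C(\re\lambda+1)^a$, where $a=\frac34+\varepsilon$ in general \cite{V1} and $a=\frac12+\varepsilon$ for strictly concave domains \cite{V2}. Petkov and Vodev \cite{PV} reached $a=\frac12$ for a ball with constant coefficients. Vodev \cite{V3} then did so for every smooth domain, under (1.6) or under (1.5) with $c_1\equiv c_2\equiv1$. This exponent cannot be lowered \cite{LC}, but in these works $C$ is an unspecified large constant. To our knowledge its best value was not known even for the ball. In the remaining part of (1.2) with $c_1\neq c_2$ on $\Gamma$, the region in \cite{V3} has a logarithmic loss, which Theorem 1.1 removes. We also allow $c_1-c_2$ to change sign on $\Gamma$.

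\medskip\noindent
{\bf Remark 2.} If (1.2) holds and $\Gamma$ is connected, all large eigenvalues in $\re\lambda\le0$ are real (see Proposition 2.3).

\medskip
To discuss optimality, let ${\cal L}\subset[0,\infty]$ be the set of limits of $|\im\lambda|/(2|\lambda|^{1/2})$ along sequences of non-real transmission eigenvalues tending to infinity. It is closed. Put $W=\sup{\cal L}$, with $W=0$ if ${\cal L}=\emptyset$. Theorem 1.1 says that $W\le Y$.

\begin{Theorem} Let $\Omega$ be the unit ball. Let the coefficients be radial, with $2m_j+x\cdot\nabla m_j>0$ on $\overline\Omega$ and $(c_1,n_1)\ne(c_2,n_2)$ on $\Gamma$. Then $\ell_j^\pm=\ell_j(r)$. Suppose that $\ell_1/\ell_2$ is not constant on any interval. Then $W=Y$ if (1.2) holds, and $W=\infty$ if it fails.
\end{Theorem}

Now let the coefficients be constants satisfying (1.2), numbered so that $m_1>m_2$. For $0\le r\le m_2$ let $\eta_\pm(r)$ be the positive roots of
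$$Z_1\tanh(\eta_+\rho_1)=Z_2\coth(\eta_+\rho_2),\qquad Z_1\coth(\eta_-\rho_1)=Z_2\coth(\eta_-\rho_2).$$
At $r=m_2$ the right-hand sides mean $c_2/\eta_\pm$. The second equation has a root only if $c_1<c_2$, that is, under (1.6); otherwise we put $\eta_-=0$. Set $Y_+=\max\eta_+$ and $Y_-=\min\eta_-$.

\begin{Theorem} For such coefficients, suppose that $0<R_0\le x\cdot\nu\le R_1$ on $\Gamma$. Then
$${\cal L}\subset[\,Y_-/R_1,\ Y_+/R_0\,],\eqno{(1.7)}$$
with equality for the ball of radius $R_0=R_1$. If $c_1<c_2$, then $0<Y_-/R_1\le W\le Y_+/R_0$.
\end{Theorem}

Under (1.6) there is thus a second eigenvalue-free region, separating the large non-real eigenvalues from the real ones.

\begin{Theorem} Let $\Omega$ be convex with inradius $R_0$, and let the coefficients be constants with $m_1>m_2$, $c_1\ge c_2$. Then
$$W\le\frac{\alpha}{R_0\sqrt{m_1-m_2}},\qquad\mbox{where}\quad\alpha>0,\quad\alpha\tanh\alpha=\frac{c_2}{c_1}.\eqno{(1.8)}$$
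Equality holds for balls. If $d=2$, it holds only for discs.
\end{Theorem}

For the classical problem $c_1=c_2=n_2=1$, $n_1=n\neq1$, $\lambda=k^2$, this reads
$$\limsup_{|k|\to\infty}|\im k|\le\frac{1.19967\ldots}{R_0\sqrt{|n-1|}}.$$

\noindent
{\bf Remark 3.} Without symmetry the identity $W=Y$ can fail. In the setting of Theorem 1.4, (1.4) forces $Y\ge c_2\max\kappa_2/(c_1\sqrt{m_1-m_2})$, which exceeds the bound (1.8) for an elongated ellipse. We do not determine the exact value of $W$ for non-radial media.

\medskip
The proofs in \cite{V2}, \cite{V3} rest on the smallness of the Dirichlet-to-Neumann map near ${\cal G}_j$. This requires $|\im\lambda|\gg|\lambda|^{1/2}$, and the constant in (1.8) comes precisely from ${\cal G}_2$. We use a parametrix only in the elliptic zone (Section 2) and treat the rest by semi-classical measures (Section 3). The key point is that the first halves of the chords, their second halves and the glancing set carry disjoint parts of the mass of a solution. This gives one quadratic inequality on the Cauchy data for each medium, and the two are incompatible when $y>Y$ (Section 4). For star-shaped domains we use instead the exponential of the Rellich--Morawetz multiplier $x\cdot\xi$ (Section 5). The lower bounds are proved in Section 6.

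Boundary measures go back to G\'erard and Leichtnam \cite{GL} and Miller \cite{M}, and their use in locating a non-self-adjoint spectrum follows Lebeau \cite{L}. At real frequencies, formulas like those of Lemma 3.2 are in \cite{M}, \cite{GLS}. The closest analogue of Theorem 1.1 is Galkowski's Sabine law \cite{G} for the resonances of a transparent strictly convex obstacle. There a single family of rays stays in $\Omega$, while here two families branch into each other at every reflection.

\section{The Dirichlet-to-Neumann map in the elliptic zone}

Let $h\to0$ along a sequence, and let $z=z(h)\to z_0$ with $|z_0|=1$, $\im z>0$. Put $y_h=\im z/(2h)$. We pass to subsequences freely, and omit the index $j$ when dealing with one medium. Set $P=-h^2n^{-1}\nabla c\nabla$ and use the scalar product of $L^2(\Omega,n\,dx)$. Let $(t,x')$ be Euclidean normal coordinates, $t={\rm dist}(x,\Gamma)$, with dual variables $(\tau,\xi')$, and let ${\cal D}_t=-ih\partial_t$. The Cauchy data of $u$ are $f=u|_\Gamma$ and $g=c{\cal D}_tu|_\Gamma$. Green's formula reads
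$$\langle Pu,\widetilde u\rangle-\langle u,P\widetilde u\rangle=ih\left(\langle g,\widetilde f\rangle_\Gamma+\langle f,\widetilde g\rangle_\Gamma\right).\eqno{(2.1)}$$
In particular,
$$2y_h\|u\|^2=\re\langle g,f\rangle_\Gamma\quad\mbox{if}\quad(P-z)u=0.\eqno{(2.2)}$$

We use the standard semi-classical calculus on $\Gamma$ \cite[Appendix E]{DZ}, with symbol classes $S^k$, operator classes $\Psi^k$ and semi-classical Sobolev norms. Wave front sets ${\rm WF}_h$ include fibre infinity. A family is tempered if it is ${\cal O}(h^{-N})$ in $H^{-N}$ for some $N$. We write $u\equiv\widetilde u$ if $u-\widetilde u={\cal O}(h^N)$ in $H^N$ for every $N$. By (2.1), the Cauchy data of $u$ are tempered if $\|u\|+\|Pu\|={\cal O}(h^{-N})$.

Set $\theta=\sqrt{r-zm}$ with $\re\theta>0$. In the next two lemmas $\chi\in S^0$ is real and independent of $h$, and $\re\theta\ge C\langle\xi'\rangle$ on ${\rm supp}\,\chi$ with $C>0$. The first lemma is the usual elliptic parametrix (compare \cite{V1}).

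\begin{lemma} There is an operator $K:H^{1/2}(\Gamma)\to H^1(\Omega)$, whose values are supported in a small collar of $\Gamma$, such that:

(i) $(P-z)K={\cal O}(h^N):H^{-N}(\Gamma)\to H^N(\Omega)$ for every $N$;

(ii) the Cauchy data of $K\varphi$ are $\Op(\chi)\varphi$ and $B\varphi$, where $B\in\Psi^1$ has principal symbol $ic\theta\chi$ and is microsupported in ${\rm supp}\,\chi$;

(iii) $K^*K=hM$, where $M\in\Psi^{-1}$ has principal symbol $n\chi^2/(2\re\theta)$.
\end{lemma}

{\it Proof.} By a partition of unity we may work in a chart. Let ${\cal P}^k$ consist of the finite sums $e^{-s\theta}\sum_ls^lb_l$ with $b_l\in S^{k+l}$ supported in ${\rm supp}\,\chi$. Put $t=hs$ and expand the coefficients of $P$ in Taylor series in $t$. Then $m(P-z)$ acts on tangential symbols as $\sum_lh^lL_l$, where $L_0=\theta^2-\partial_s^2$ and $L_l:{\cal P}^k\to{\cal P}^{k+2-l}$. Since
$$L_0(s^{l+1}e^{-s\theta})=(l+1)(2\theta s^l-ls^{l-1})e^{-s\theta},$$
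every element of ${\cal P}^{k+2}$ is the image under $L_0$ of an element of ${\cal P}^k$ vanishing at $s=0$. Starting from $a_0=\chi e^{-s\theta}$, we can therefore solve
$$L_0a_k=-\sum_{l=1}^kL_la_{k-l},\qquad a_k\in{\cal P}^{-k},\qquad a_k|_{s=0}=0,\qquad k\ge1.$$
Let $a\sim\sum h^ka_k$, and let $K$ be $\Op(a|_{s=t/h})$ times a cut-off in $t$. The elements of ${\cal P}^k$ satisfy the estimates of $S^k$ with an extra factor $e^{-C's\langle\xi'\rangle}$, $C'>0$. This controls the Taylor remainders and the cut-off, giving (i) and (ii). It also shows that $a$ is a symbol of order $-1/2$ with values in $L^2(ds)$. So (iii) follows from the calculus and $\int_0^\infty|e^{-t\theta/h}|^2dt=h/(2\re\theta)$.
\eproof

\begin{lemma} There is $\Lambda\in\Psi^1$, with principal symbol $ic\theta\chi$ and microsupported in ${\rm supp}\,\chi$, such that
$$\Op(\chi)^*g\equiv\Lambda f$$
whenever $u\in H^1(\Omega)$, $\|u\|={\cal O}(h^{-N})$ and $(P-z)u\equiv0$.
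\end{lemma}

{\it Proof.} Let $\widetilde K,\widetilde B$ be the operators of Lemma 2.1 constructed for $\overline z$. Apply (2.1) with $\widetilde u=\widetilde K\varphi$. The left-hand side is ${\cal O}(h^k)\|\varphi\|_{H^{-k}}$ for every $k$, so we may take $\Lambda=-\widetilde B^*$.
\eproof

Under (1.2) the symbol $c_1\theta_1-c_2\theta_2$ need not be elliptic in ${\cal E}_1\cap{\cal E}_2$. The next proposition removes this zone nevertheless. Put $m_*=\max(m_1,m_2)$.

\begin{prop} Assume (1.2). Let $\lambda\to\infty$ along a sequence of transmission eigenvalues with $\im\lambda>0$. Let $h=|\lambda|^{-1/2}$, $z=h^2\lambda\to z_0$ and $y_h\to y\in[0,\infty]$. If $y=0$, suppose that $\Gamma$ is connected. Then $z_0=1$, and there are $v_j\in C^\infty(\overline\Omega)$ and $F\in C^\infty(\Gamma;{\bf C}^2)$ such that $(P_j-z)v_j\equiv0$, the Cauchy data of both $v_j$ are $\equiv F$, and
$${\rm WF}_h(F)\subset\{r\le m_*\},\qquad(1+y_h)(\|v_1\|^2+\|v_2\|^2)+\|F\|_{L^2(\Gamma)}^2=1.\eqno{(2.3)}$$
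Under (1.6) we also have $\|v_1\|-\|v_2\|\to0$.
\end{prop}

{\it Proof.} Let $(u_1,u_2)$ solve (1.1), with $\|u_1\|^2+\|u_2\|^2=1$ and common Cauchy data $(f,g)$.

If $z_0\ne1$, take $\chi=1$. If $z_0=1$, choose $\delta>0$ such that $c_1^2(r-m_1)\ne c_2^2(r-m_2)$ for $m_*<r<m_*+3\delta$. By Lemma 2.2, applied to both media, and ellipticity, this set does not meet ${\rm WF}_h(f)\cup{\rm WF}_h(g)$. Take $\chi=0$ for $r\le m_*+\delta$ and $\chi=1$ for $r\ge m_*+2\delta$. In both cases put
$$f^\sharp=\Op(\chi)f,\quad g^\sharp=\Op(\chi)g,\quad F=(f-f^\sharp,g-g^\sharp),\quad v_j=u_j-K_jf^\sharp.$$
Then $\chi=1$ near the wave front sets of $f^\sharp$ and $g^\sharp$. For $z_0=1$ we have ${\rm WF}_h(F)\subset\{r\le m_*\}$, and for $z_0\neq1$ we have $F=0$. Lemma 2.2, applied to $K_jf^\sharp$ and to $u_j$, gives $B_jf^\sharp\equiv\Lambda_jf^\sharp\equiv\Lambda_jf\equiv g^\sharp$. Hence $(P_j-z)v_j\equiv0$ and the Cauchy data of $v_j$ are $\equiv F$. By elliptic regularity $v_j$ is smooth.

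We claim that $\|v_1\|+\|v_2\|$ is bounded away from zero. Suppose that it tends to zero. Take a real $\phi\in C^\infty(\overline\Omega)$ equal to ${\rm sign}(m_1-m_2)$ on the collar, and constant if $\Gamma$ is connected. By (2.1),
$$4y_h\langle\phi u_j,u_j\rangle-\langle ih^{-1}[P_j,\phi]u_j,u_j\rangle=2\re\langle\phi g,f\rangle_\Gamma.$$
Since $u_j=v_j$ on ${\rm supp}\,\nabla\phi$, the commutator term tends to zero by interior elliptic estimates. It is absent when $y=0$. Subtracting the two identities and dividing by $y_h$, we get $\langle\phi u_1,u_1\rangle-\langle\phi u_2,u_2\rangle\to0$. By Lemma 2.1(iii), this means
$$h\langle(M_1-M_2)\phi f^\sharp,f^\sharp\rangle_\Gamma\to0.$$
Now
$$\frac{n_j}{\re\theta_j}=\frac{\sqrt{c_jn_j}}{\re\sqrt{r/m_j-z}},$$
and $\re\sqrt{s-z}$ increases with $s\in{\bf R}$. So (1.2) implies that the principal symbol of $(M_1-M_2)\phi$ is at least $C\langle\xi'\rangle^{-1}$, $C>0$, where $\chi=1$. G\aa rding's inequality gives $h\|f^\sharp\|^2_{H^{-1/2}}\to0$. Hence $K_jf^\sharp\to0$ and $u_j\to0$, a contradiction. This proves the claim.

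If $z_0\ne1$, then $v_j|_\Gamma=0$ and $z$ stays away from $[0,\infty)$. Thus $v_j\to0$, contrary to the claim. So $z_0=1$, and the claim allows us to normalize as in (2.3) without affecting the relations $\equiv$. Finally, under (1.6) the symbol $c_1\theta_1-c_2\theta_2$ is elliptic on all of ${\rm supp}\,\chi$. Then $f^\sharp\equiv0$, while $\|u_1\|=\|u_2\|$ by (2.2).
\eproof

\section{Some properties of the semi-classical measures}

In this section we consider one medium, under the following assumption.

\medskip\noindent
(H) $z\to1$, $y_h\to y\in[0,\infty]$, $v\in C^\infty(\overline\Omega)$ and $(P-z)v\equiv0$. The Cauchy data $F=(f,g)$ of $v$ have their wave front set in a compact subset of $T^*\Gamma$, and $(1+y_h)\|v\|^2+\|F\|^2\le C$.

\medskip
Along a subsequence, $F$ has a matrix-valued semi-classical measure. Its real part can be written $w\,\omega$, where $\omega\ge0$ is a measure of mass $\lim\|F\|^2$ and
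$$w=\begin{pmatrix}w_0&w_1\\w_1&w_2\end{pmatrix}\ge0,\qquad w_0+w_2=1.$$
Thus, for real symbols $b$, the quantities $\langle\Op(b)f,f\rangle$, $\re\langle\Op(b)g,f\rangle$, $\langle\Op(b)g,g\rangle$ tend to $\int bw_k\,d\omega$ with $k=0,1,2$ respectively. Statements about $w$ hold $\omega$-almost everywhere. Lemma 2.2 gives
$$w_1=0,\qquad w_2=c^2(r-m)w_0>0\quad\mbox{on }{\cal E}.\eqno{(3.1)}$$
On ${\cal H}$ set $\sigma^\pm=(Z^2w_0\pm2Zw_1+w_2)/(4Z)\ge0$, so that $w_1=\sigma^+-\sigma^-$.

Let $p=|\xi|^2/m$, $S=\{(x,\xi):x\in\overline\Omega,\ p=1\}$, and let $V=\frac12H_p$ be the geodesic vector field. We identify ${\cal G}$ with $S\cap\{t=\tau=0\}$; there $V\tau=-\frac12\partial_tp=-\kappa$. For real $a\in C^\infty(S)$ define
$${\cal B}(a)=\left\{\begin{array}{ll}
a(q^+)\sigma^+-a(q^-)\sigma^-&\mbox{on }{\cal H},\\
aw_1+(2c)^{-1}(\partial_\tau a)w_2&\mbox{on }{\cal G},\\
0&\mbox{on }{\cal E}.\end{array}\right.$$
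Put $\widetilde v=v$ if $y<\infty$, and $\widetilde v=y_h^{1/2}v$ if $y=\infty$.

\begin{prop} There is a measure $\mu\ge0$ on $S$, of mass $\lim\|\widetilde v\|^2$, such that for all real $a\in C^\infty(S)$
$$\int{\cal B}(a)\,d\omega=\left\{\begin{array}{ll}\int(2ya-Va)\,d\mu&\mbox{if }y<\infty,\\[3pt] 2\int a\,d\mu&\mbox{if }y=\infty.\end{array}\right.\eqno{(3.2)}$$
\end{prop}

{\it Proof.} By (H), $F$ is bounded in every $H^k(\Gamma)$. By the equation, so are the traces of all ${\cal D}_t^lv$. The elliptic estimate for the Dirichlet problem gives
$$\|v\|_{H^k}\le C_k\left(\|v\|+h^{1/2}\|f\|_{H^k}\right)+{\cal O}(h^\infty).$$
Since $hy_h\to0$, the family $\widetilde v$ is bounded in every $H^k(\Omega)$.

Extend the coefficients smoothly, and let $\mu$ be a semi-classical measure of ${\bf 1}_\Omega\widetilde v$. Given $k$, continue $\widetilde v$ to $t<0$ by its Taylor polynomial of degree $k$ in $t$, multiplied by a cut-off in $t/h$. Outside $\Omega$ this extension has $H^k$ norm ${\cal O}((h+hy_h)^{1/2})=o(1)$. So it has the same measure, it is bounded in $H^k({\bf R}^d)$, and $P-1$ maps it to $o(1)$ in $L^2$. Therefore $\mu$ is supported in $S$, and $\langle A\widetilde v,\widetilde v\rangle\to\int a\,d\mu$ for every semi-classical differential operator $A$ with principal symbol $a$.

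Let $a$ be a real polynomial. Apply (2.1) to $Av$ and $v$:
$$4y_h\langle Av,v\rangle-\langle ih^{-1}[P,A]v,v\rangle=\langle c{\cal D}_tAv,f\rangle_\Gamma+\langle Av,g\rangle_\Gamma+o(1).\eqno{(3.3)}$$
The left-hand side tends to twice the right-hand side of (3.2). At $t=0$ write $a=a_0+a_1\tau$ modulo $\tau^2+r-m$. Then $\tau a=a_1(m-r)+a_0\tau$ modulo the same polynomial. Using the equation to eliminate ${\cal D}_t^2$, we see that the real part of the right-hand side of (3.3) tends to twice the $\omega$-integral of
$$a_0w_1+\tfrac12a_1\left(c(m-r)w_0+c^{-1}w_2\right).\eqno{(3.4)}$$
On ${\cal H}$ we have $a(q^\pm)=a_0\pm a_1\rho$, and on ${\cal G}$ we have $a_0=a$, $a_1=\partial_\tau a$. Together with (3.1), this shows that (3.4) equals ${\cal B}(a)$.

On ${\cal H}\cup{\cal G}$ both $a_0$ and $a_1$ are bounded by the $C^1$ norm of $a$ on a fixed ball in ${\bf R}^{2d}$. So (3.2) extends to all smooth $a$ by polynomial approximation.
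\eproof

The functions $\ell^\pm$ are lower semi-continuous, and $V$ is transversal to the boundary at $q^\pm$. Hence the maps
$$(q,s)\mapsto\exp(\pm sV)q^\pm,\qquad q\in{\cal H},\quad0\le s<\ell^\pm(q),$$
are diffeomorphisms onto relatively open sets $U^\pm\subset S$.

\begin{lemma} If $y<\infty$, then
$$d\mu=e^{\mp2ys}\sigma^\pm\,d\omega\,ds\quad\mbox{on }U^\pm,\qquad w_2\,\omega=2c\kappa\,\mu\quad\mbox{on }{\cal G}.\eqno{(3.5)}$$
If $y=\infty$, then $w_1=Zw_0$ and $w_2=Z^2w_0$ on ${\cal H}\cup{\cal G}$.
\end{lemma}

{\it Proof.} Let $y<\infty$. For smooth $b$ with compact support in $U^\pm$, the function
$$a(q,s)=\pm\int_s^\infty e^{\mp2y(s'-s)}b(q,s')\,ds'$$
also has compact support in $U^\pm$, and $2ya-Va=b$. Inserting it in (3.2) gives the first formula.

Next take $a=b(x',\xi')\phi(t/\delta)\,\epsilon\arctan(\tau/\epsilon)$, where $\phi$ is a cut-off with $\phi(0)=1$. As $\epsilon\to0$, we have $a\to0$, $Va\to b\phi\,(V\tau){\bf 1}_{\tau=0}$ and ${\cal B}(a)\to(2c)^{-1}bw_2{\bf 1}_{\cal G}$, pointwise and boundedly. Letting then $\delta\to0$ gives the second formula.

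If $y=\infty$, the last test functions give $w_2=0$ on ${\cal G}$. For $a\ge0$ supported in $U^-$ the two sides of (3.2) have opposite signs, so $\sigma^-=0$ on ${\cal H}$. In both zones the non-negative matrix $w$ therefore annihilates the vector $(Z,-1)$.
\eproof

For $0<y<\infty$ set
$$Q=\left\{\begin{array}{ll}
e^{y\ell^-}\sigma^--e^{-y\ell^+}\sigma^+&\mbox{on }{\cal H},\\
y(c\kappa)^{-1}w_2-w_1&\mbox{on }{\cal G},\\
0&\mbox{on }{\cal E}.\end{array}\right.\eqno{(3.6)}$$
Here $\kappa^{-1}$ means $+\infty$ if $\kappa\le0$, and $\infty\cdot0=0$.

\begin{prop} If $0<y<\infty$, then $\int Q\,d\omega\le0$.
\end{prop}

{\it Proof.} The sets $\{s<\ell^+/2\}\subset U^+$, $\{s<\ell^-/2\}\subset U^-$ and ${\cal G}$ are pairwise disjoint. By (3.5), $w_2=0$ on ${\cal G}\cap\{\kappa\le0\}$, and
$$2y\mu(S)\ge\int_{\cal H}\left((1-e^{-y\ell^+})\sigma^++(e^{y\ell^-}-1)\sigma^-\right)d\omega+\int_{\cal G}\frac{yw_2}{c\kappa}\,d\omega=\int(Q+w_1)\,d\omega.$$
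On the other hand, (3.2) with $a=1$ gives $2y\mu(S)=\int w_1\,d\omega$.
\eproof

\section{Eigenvalue-free regions}

In this section we prove Theorem 1.1. In pointwise computations we number the media so that $m_1>m_2$. The function $Z_1^2-Z_2^2$ is affine in $r$, and by (1.2) it is positive at $r=0$ and at $r=m_2$. Hence
$$Z_1-Z_2\ge C>0\quad\mbox{for }r\le m_2.\eqno{(4.1)}$$

We first check that $Y<\infty$. Along the geodesic issued from $q_j^\pm$, a defining function of $\Gamma$ has initial derivative comparable to $\rho_j$ and bounded second derivative. So $\ell_j^\pm\ge2C_1\rho_j$ with $C_1>0$, and (1.4) holds for large $y$. For $y\ge1$ the left-hand side of (1.3) is at least $C_2\rho_2^{-1}\tanh(C_1y\rho_2)$ with $C_2>0$. This exceeds $4$ for $\rho_2\le\delta$, if $\delta$ is small and $y$ is large. For $\rho_2\ge\delta$ it is bounded away from zero, while the right-hand side tends to zero uniformly as $y\to\infty$.

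Now suppose that some $y\in(Y,\infty]$ belongs to ${\cal L}$. The eigenvalues are symmetric about the real axis, so Proposition 2.3 applies. Both $v_j$ satisfy (H), with the same $w$ and $\omega$, and $\omega$ is supported in $\{r\le m_*\}$. It suffices to show that $\omega=0$. Indeed, (3.2) with $a=1$ then gives $\mu_1=\mu_2=0$, contrary to (2.3).

Let $y=\infty$. By Lemma 3.2, $w_0>0$ and $w_1^2=w_0w_2$. This contradicts (3.1) if $r>m_2$. If $r\le m_2$, the lemma gives $Z_1=Z_2$, contrary to (4.1). So $\omega=0$.

Let $y<\infty$. By Proposition 3.3 it is enough to prove that $Q_1+Q_2>0$ on $\{r\le m_*\}$. At a given point we may replace infinite values of $\ell_j^\pm$ and $\kappa_j^{-1}$ by large finite ones, since this does not increase $Q_j$ and preserves (1.3), (1.4). Then, for $r\le m_j$,
$$Q_j=b_j(Z_j^2w_0+w_2)-\tfrac12(E_j+e_j)w_1,\qquad b_j>0.$$
Here $E_j=e^{y\ell_j^-}$, $e_j=e^{-y\ell_j^+}$, $b_j=(E_j-e_j)/(4Z_j)$ on ${\cal H}_j$, while $E_j=e_j=1$, $b_j=y/(c_j\kappa_j)$ on ${\cal G}_j$. By (3.1),
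$$Q_1>0=Q_2\quad\mbox{for }m_2<r\le m_1.\eqno{(4.2)}$$
For $r\le m_2$ write $Q_1\pm Q_2={\rm tr}({\cal Q}_\pm w)$, where ${\cal Q}_\pm$ is a real symmetric matrix with lower right entry $b_1\pm b_2$. The identity
$$(b_1Z_1^2\pm b_2Z_2^2)(b_1\pm b_2)=(b_1Z_1\pm b_2Z_2)^2\pm b_1b_2(Z_1-Z_2)^2$$
gives
$$\det{\cal Q}_\pm=\pm b_1b_2(Z_1-Z_2)^2-\tfrac14(E_1\pm E_2)(e_1\pm e_2).\eqno{(4.3)}$$
Substitute $E_j=(1+T_j^-)/(1-T_j^-)$ and $e_j=(1-T_j^+)/(1+T_j^+)$. The inequality $\det{\cal Q}_+>0$ becomes (1.3) if $r<m_2$ and (1.4) if $r=m_2$. Thus ${\cal Q}_+$ is positive definite, and $Q_1+Q_2>0$. We have shown that $W\le Y$.
\eproof

\section{Eigenvalue-free regions for star-shaped domains}

Let the coefficients be as in Theorem 1.3. For $\eta>0$ and $r\le m_j$ put
$$T_j=\tanh(\eta\rho_j),\qquad\gamma_j=T_jZ_j,\qquad\beta_j=T_j/Z_j,$$
with $\beta_j=\eta/c_j$ if $r=m_j$. For $r\le m_2$, (4.1) gives $\gamma_1>\gamma_2$ and $\beta_1\gamma_2<1$. As $\eta$ runs over $(0,\infty)$, the product $\beta_2\gamma_1$ increases strictly from $0$ to $Z_1/Z_2\in(1,\infty]$. The ratio $\beta_1/\beta_2$ decreases strictly from $c_2/c_1$ to $Z_2/Z_1$, because $\partial_\eta\log\tanh(\eta\rho)=2\rho/\sinh(2\eta\rho)$ decreases in $\rho$.

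The equations for $\eta_+$ and $\eta_-$ read $\beta_2\gamma_1=1$ and $\beta_1=\beta_2$. So $\eta_\pm$ are well defined and continuous on $[0,m_2]$, and $Y_->0$ if $c_1<c_2$. Also $\eta_-<\eta_+$, since $\beta_1\gamma_1<1$.

\medskip
{\it Proof of (1.7).} Let $y\in{\cal L}$, so that $y<\infty$ by Theorem 1.1. The boundary is a radial graph, hence connected, and Proposition 2.3 applies. Put $R=x\cdot\nu$. We have $V_j(x\cdot\xi)=1$ on $S_j$, and $x\cdot\xi=x\cdot\xi'-R\tau$ over $\Gamma$.

Let first $y>0$. As in Section 4, $\omega\ne0$. Formula (3.2) with $a=e^{2yx\cdot\xi}$ gives
$$\int e^{2yx\cdot\xi'}Q_j\,d\omega=0,\qquad j=1,2,\eqno{(5.1)}$$
where from now on $Q_j$ is defined by (3.6) with $\ell_j^\pm$ replaced by $2R\rho_j$ and $\kappa_j$ by $1/R$. With $\eta=yR$ we have
$$(1-T_j^2)Q_j=\gamma_jw_0-(1+\beta_j\gamma_j)w_1+\beta_jw_2\quad\mbox{for }r\le m_j.\eqno{(5.2)}$$
Relation (4.2) still holds, and (4.3) becomes
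$$\det{\cal Q}_+=\frac{(\beta_2\gamma_1-1)(1-\beta_1\gamma_2)}{(1-T_1^2)(1-T_2^2)},\qquad\det{\cal Q}_-=\frac{(\beta_1-\beta_2)(\gamma_1-\gamma_2)}{(1-T_1^2)(1-T_2^2)}.$$
Moreover $b_j=\beta_j/(1-T_j^2)$, so $\beta_1>\beta_2$ implies $b_1>b_2$. Hence ${\cal Q}_+$ is positive definite when $yR>\eta_+(r)$, and ${\cal Q}_-$ is positive definite when $yR<\eta_-(r)$. If $y>Y_+/R_0$ or $y<Y_-/R_1$, the sum or the difference of the identities (5.1) forces $\omega=0$, a contradiction.

It remains to exclude $y=0$ when $c_1<c_2$. In this case $\mu_1(S_1)=\mu_2(S_2)$ by Proposition 2.3. Taking $a=x\cdot\xi$ in (3.2) and (3.4), we get
$$0=2\mu_1(S_1)-2\mu_2(S_2)=\int R\left((n_1-n_2+(c_2-c_1)r)w_0+(c_1^{-1}-c_2^{-1})w_2\right)d\omega.$$
Since $n_1>n_2$ by (1.2), the integrand is positive and $\omega=0$. The same choice of $a$ then gives $\mu_j=0$, contrary to (2.3).
\eproof

{\it Proof of Theorem 1.4.} Put the origin at the centre of an inscribed ball. By convexity, $x\cdot\nu\ge R_0$. For $r<m_2$ the functions $A_1=\eta\rho_1\tanh(\eta\rho_1)$ and $A_2=\eta\rho_2\coth(\eta\rho_2)$ satisfy
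$$-2\partial_rA_j=\eta^2+A_j(1-A_j)\rho_j^{-2}.$$
At $\eta=\eta_+(r)$ we have $c_1A_1=c_2A_2$, so $A_1\le A_2$. Since $A_2>1$ and $\rho_1>\rho_2$,
$$-2\partial_r(c_1A_1-c_2A_2)=(c_1-c_2)\eta^2+c_2A_2\left(\frac{A_2-1}{\rho_2^2}-\frac{A_1-1}{\rho_1^2}\right)>0.$$
The function $(c_1A_1-c_2A_2)/\eta$ has positive derivative in $\eta$, so $\eta_+$ is strictly increasing. Therefore $Y_+=\eta_+(m_2)=\alpha/\sqrt{m_1-m_2}$, and (1.8) follows from (1.7). Equality for balls is part of Theorem 1.3 and is proved in Section 6.

Let $d=2$ and suppose that $y=Y_+/R_0\in{\cal L}$. Then ${\cal Q}_+\ge0$, and ${\cal Q}_+$ is singular only where $r=m_2$ and $R=R_0$. By (4.2) and (5.1), the measure $\omega\ne0$ is concentrated on this set, and the range of $w$ lies in ${\rm Ker}\,{\cal Q}_+$. By (5.2) and $\beta_2\gamma_1=1$, this kernel is spanned by $(\beta_2,1)$. Thus $w_1=yR_0w_2/c_2$ and $w_2>0$.

We apply (3.5) to the second medium. By convexity $S_2=U^+\cup U^-\cup{\cal G}_2$. So $\mu_2$ is non-zero and concentrated on ${\cal G}_2$, which consists of two copies of $\Gamma$. In (3.2) let $a$ depend only on the arc length $x'$ near one copy and vanish near the other. We obtain
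$$\int\left(2y(1-R_0\kappa_2)a\mp m_2^{-1/2}\partial_{x'}a\right)d\mu_2=0.$$
On each copy $\mu_2$ thus solves a homogeneous linear differential equation of first order. It therefore has a positive density on at least one of them. Since $w_2\omega=2c_2\kappa_2\mu_2$, we get $R=R_0$ wherever the curvature $\kappa_2$ is positive. Where it vanishes, $\partial_{x'}R=x\cdot\partial_{x'}\nu=0$. Hence $R=R_0$ on all of $\Gamma$. At a point of $\Gamma$ farthest from the origin this gives $|x|=R_0$, so $\Omega$ is a disc.
\eproof

\section{Optimality of the eigenvalue-free regions}

Let first the media be as in Theorem 1.2. On $S$ we have $V(x\cdot\xi)=1+x\cdot\nabla m/(2m)$, which is positive and equals $\kappa$ over $\Gamma$. Since $V|x|^2=2x\cdot\xi/m$, every geodesic through a point of $\Omega$ meets $\Gamma$ transversally in both directions. By symmetry $\ell^\pm=\ell(r)$ is a continuous function of $r$, and $x\cdot\xi$ runs from $-\rho$ to $\rho$ along a chord. Therefore
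$$\ell(r)/\rho\to2/\kappa\quad\mbox{as }r\to m.\eqno{(6.1)}$$

\begin{lemma} Let $0<r<\min(m_1,m_2)|_\Gamma$ be such that $\ell_1(r)/\ell_2(r)$ is irrational. Let $y>0$ and $T_j=\tanh(y\ell_j/2)$. If the two circles in ${\bf C}$ with diameters $[Z_jT_j,Z_j/T_j]$ meet, then $y\in{\cal L}$.
\end{lemma}

{\it Proof.} Let $f$ be a normalized spherical harmonic of degree $k\to\infty$, and define $h$ by $h^2k(k+d-2)=r$. Let $z=(1+h\zeta)^2$, with $\zeta$ in a compact subset of $\{\im\zeta>0\}$, so that $y_h\to\im\zeta$. The solution of $(P_j-z)u=0$, $u|_\Gamma=f$, has Cauchy data $(f,N_j(\zeta)f)$. The scalar $N_j$ is holomorphic in $\zeta$, and $\re N_j>0$ by (2.2).

For fixed $\zeta$ the function $(1+|N_j|^2)^{-1/2}u$ satisfies (H), with $\omega$ supported in $\{|\xi'|^2=r\}$. The part of $S_j$ over $\Omega$ coincides with $\{s>0\}$ in both $U^+$ and $U^-$. Computing its mass by (3.5) in both ways gives $\int\sigma^-d\omega=e^{-2\ell_j\im\zeta}\int\sigma^+d\omega$, that is,
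$$\left|\frac{Z_j-N_j(\zeta)}{Z_j+N_j(\zeta)}\right|\to e^{-\ell_j\im\zeta}.$$
These quotients are holomorphic and bounded by $1$. By Montel's theorem a subsequence converges locally uniformly, and the limit must be $e^{i(\ell_j\zeta+\varphi_j)}$ with $\varphi_j\in{\bf R}$. Hence $N_1-N_2$ converges to
$$D_\varphi(\zeta)=Z_1\frac{1-e^{i(\ell_1\zeta+\varphi_1)}}{1+e^{i(\ell_1\zeta+\varphi_1)}}-Z_2\frac{1-e^{i(\ell_2\zeta+\varphi_2)}}{1+e^{i(\ell_2\zeta+\varphi_2)}}.$$
Since $\ell_1\ne\ell_2$, no function of this form vanishes identically. A zero of $N_1-N_2$ gives a transmission eigenvalue $(h^{-1}+\zeta)^2$. By Hurwitz's theorem, the imaginary part of every zero of $D_\varphi$ in $\{\im\zeta>0\}$ therefore belongs to ${\cal L}$.

The assumption on the circles means that $D_\psi(iy)=0$ for some $\psi\in{\bf R}^2$. By Kronecker's theorem, $D_\psi$ is a locally uniform limit of real translates of $D_\varphi$. So $D_\varphi$ has zeros with imaginary parts tending to $y$, and $y\in{\cal L}$.
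\eproof

{\it Proof of Theorem 1.2.} Where $Z_1\ne Z_2$, define the continuous function $y(r)$ by
$$T_1T_2=\min(Z_1/Z_2,\,Z_2/Z_1).$$
For $y=y(r)$ the two circles are tangent. The ratio $\ell_1/\ell_2$ is irrational on a dense set, so $W\ge\sup y(r)$.

Assume (1.2), with $m_1>m_2$ on $\Gamma$. Then (1.3) is equivalent to $Z_1T_1T_2/Z_2>1$. By (6.1), (1.4) is the same inequality for the limit of the left-hand side as $r\to m_2$. This left-hand side is strictly increasing in $y$ for each $r\in[0,m_2]$. So both conditions hold for $y>\sup y(r)$, whence $Y\le W$. Theorem 1.1 gives equality.

Suppose that (1.2) fails. If $m_1\ne m_2$ on $\Gamma$, the affine function $Z_1^2-Z_2^2$ has exactly one zero in $[0,\min m_j)$, and $y(r)\to\infty$ as $r$ approaches it. If $m_1=m_2$ on $\Gamma$, then $Z_1/Z_2=c_1/c_2\ne1$, and both $\ell_j\to0$ as $r\to m_1$. Again $y(r)\to\infty$, so $W=\infty$.
\eproof

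{\it End of the proof of Theorem 1.3.} For the ball we may scale to radius $1$. Then $\ell_j=2\rho_j$, and $\ell_1/\ell_2$ is strictly monotone. In the notation of Section 5, with $\eta=y$, the diameters in Lemma 6.1 are $[\gamma_j,1/\beta_j]$. For $\eta_-(r)<y<\eta_+(r)$ we have $\gamma_2<\gamma_1<1/\beta_2<1/\beta_1$, so the circles meet. Since $\eta_\pm$ are continuous and ${\cal L}$ is closed, ${\cal L}=[Y_-,Y_+]$.

It remains to show that ${\cal L}\ne\emptyset$ for a star-shaped domain when $c_1<c_2$. We use a Phragm\'en--Lindel\"of argument of the kind introduced in \cite{SV}, \cite{TZ}. Suppose that ${\cal L}=\emptyset$, so that all large eigenvalues are real.

Problem (1.1) is elliptic with a parameter on the ray $i{\bf R}_+$, because $c_1^2(r-\lambda m_1)\ne c_2^2(r-\lambda m_2)$ there unless $r=\lambda=0$. By \cite{AV}, its resolvent $X:L^2\to H^2$ exists at some point of this ray. Thus $X$ lies in the Schatten class of order $d$. By Carleman's inequality \cite[XI.9]{DS}, the entire functions $\det_d(I-sX)$ and $\det_d(I-sX)\,(I-sX)^{-1}$ are ${\cal O}(e^{C|s|^d})$. Hadamard's factorization of the determinant then bounds the resolvent by $\exp(|\lambda|^N)$, for some $N$, when $|\im\lambda|\ge1$ and $|\lambda|$ is large.

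Fix $0<y_0<Y_-/R_1$ and $y_1>Y_+/R_0$. Let $z=(1+h\zeta)^2$, with $\zeta$ in the rectangle
$$|\re\zeta|\le2h^{-1/2},\qquad y_0\le\im\zeta\le h^{-1/2}.$$
Put $Z_0=\sqrt{c_2n_2}$, the value of $Z_2$ at $r=0$, and let $G$ be the constant vector $(1,Z_0)$. There are unique solutions of $(P_j-z)u_j=0$ such that the Cauchy data of $u_2$ equal $F+G$, where $F=(f,g)$ are those of $u_1$. The function $F$ is holomorphic in $\zeta$, and $\|F\|\le\exp(h^{-N'})$ for some $N'$. Along any sequence $\zeta(h)$, the functions $u_j/(1+\|F\|)$ satisfy (H), with boundary measures supported in $\{r\le m_1\}$. This follows from (2.2), Lemma 2.2 and the ellipticity of $c_1\theta_1-c_2\theta_2$ in ${\cal E}_1$.

If $\im\zeta=y_0$ or $\im\zeta\ge y_1$, then $\|F\|\le C$. Otherwise $G/\|F\|\to0$ along a sequence, and both media would have the same $w$ and $\omega\ne0$, which was excluded in Sections 4 and 5. In the part $y_0\le\im\zeta\le y_1$ of the rectangle, the short sides have harmonic measure ${\cal O}(\exp(-C'h^{-1/2}))$, $C'>0$, at points with $|\re\zeta|\le h^{-1/2}$. As $\log\|F\|$ is subharmonic, $F$ is uniformly bounded on
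$$\Pi=\{|\re\zeta|\le h^{-1/2},\ y_0\le\im\zeta\le h^{-1/2}\}.$$
So is the harmonic function
$$H(\zeta)=\re\int_\Gamma e^{-2y_0\sqrt{m_2}\,x\cdot\nu}(Z_0f+g+Z_0)\,dx'.$$

Let $w,\omega$ correspond to $F$ along a sequence $\zeta(h)\in\Pi$. Replacing $F$ by $F+G$ changes $w\omega$ only on $\{r=0\}$. It leaves $\sigma_2^-\omega$ unchanged, and adds to $\sigma_2^+\omega$ the weak limit of $\re(Z_0f+g+Z_0)\,dx'$. If $\im\zeta=y_0$, then (5.1), applied to $u_1$ and to $u_2$, therefore gives
$$\lim H=-\int e^{2y_0x\cdot\xi'}(Q_1-Q_2)\,d\omega\le0.$$
Thus $H\le o(1)$ uniformly on the lower side of $\Pi$. The other three sides have harmonic measure $o(1)$ at $ih^{-1/4}$, so $\limsup H(ih^{-1/4})\le0$.

But for $\zeta=ih^{-1/4}$ we have $y=\infty$. As $\sigma_2^-\omega$ is unchanged, the conclusion of Lemma 3.2 holds for $w$ with both $Z_1$ and $Z_2$. By Section 4, $\omega=0$, that is, $F\to0$. Hence $H(ih^{-1/4})$ has a positive limit, a contradiction.
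\eproof

\end{document}
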